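# Name Reuse and Nondeterminism: Unconditional Separations for Two-Way Register Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Register automata are the basic finite-state model for words over an infinite set of names, such as memory addresses. When the head may move in both directions, the standard separations between deterministic, nondeterministic and alternating automata assume $\mathsf{L}\neq\mathsf{NL}$ and $\mathsf{NL}\neq\mathsf{P}$, and they leave complementation unresolved. We prove, with no assumption, that two-way nondeterministic register automata can be neither determinized nor complemented. One language witnesses both failures: taint tracking in straight-line traces, which a one-way automaton recognizes with one register. This answers a question of Kaminski and Francez from 1994.

We also determine how much repetition of names the failure requires. Complementation is possible if every name occurs a bounded number of times. It is impossible under every bound that tends to infinity with the length of the word, however slowly.

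## 1 Introduction

A register automaton has a finite control and finitely many registers, in which it stores names from its input and compares them for equality. Kaminski and Francez [1994] introduced the model, and Neven, Schwentick and Vianu [2004] compared its variants systematically. Over a finite alphabet, neither two-way movement nor nondeterminism adds expressive power. Over an infinite alphabet each of them does, and three basic questions arise about how they interact.

**Determinism.** Kaminski and Francez left open whether a deterministic automaton that may move its head backwards can simulate every one-way nondeterministic automaton. Neven et al. separated two-way determinism from nondeterminism under the assumption $\mathsf{L}\neq\mathsf{NL}$.

**Complementation.** Are two-way nondeterministic register automata closed under complement? Comparing complexity classes does not help here, because $\mathsf{NL}$ is closed under complement [Immerman 1988; Szelepcsényi 1988].

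**Alternation.** Neven et al. separated two-way nondeterminism from alternation under the assumption $\mathsf{NL}\neq\mathsf{P}$.

We settle all three questions by one self-contained argument. There are two results.

**Unconditional separations.** For every two-way register automaton we construct a safe trace and a leaking trace, such that each outcome possible on the safe one (acceptance, rejection or divergence) is also possible on the leaking one (Theorem 5.4). Hence no two-way nondeterministic automaton recognizes safety, and no two-way deterministic automaton recognizes leaks. The automaton may have any number of registers and may guess names.

**A threshold for name reuse.** Consider words of length $\ell$ in which no name occurs more than $f(\ell)$ times. We show that complementation is possible on these words exactly when $f$ is bounded (Theorem 6.2).

The closest earlier result is a recent exponential lower bound for complementing two-way *finite* automata [OpenAI 2026]. The bare failure of complementation for register automata can also be deduced from it, although we have not seen this recorded. Our proof does not use that theorem. It also applies to words with almost as many names as letters, where counting states cannot give a lower bound. Section 7 makes the comparison precise.

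Section 2 explains the argument informally, and Section 3 fixes the definitions. Section 4 proves a combinatorial theorem about two-way paths, which Section 5 applies once for each register. Section 6 derives the separations and the threshold, and Sections 7 and 8 discuss earlier work and remaining questions. Proofs not given in the main text appear in full in the appendix.

## 2 Tracking Taint with Finitely Many Registers

Our inputs are traces of a machine with an accumulator and a memory. The accumulator starts out *tainted*, and taint follows the flow of data. A trace *leaks* if the accumulator is tainted at the end. For example,

$$\mathsf{st}\ a;\quad \mathsf{st}\ b;\quad \mathsf{free}\ a;\quad \mathsf{ld}\ a;\quad \mathsf{add}\ b$$

leaks through $b$, and becomes safe if its last instruction is deleted. To certify a leak, an automaton follows one flow and keeps the current address in a register. To certify safety, it must exclude all flows.

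### 2.1 Names as Bookmarks

If every name occurs only a few times, a register can serve as a bookmark for a position. The automaton is then as strong as a logarithmic-space machine, and it can certify safety by inductive counting. Hard traces must therefore reuse names, as a program does when its allocator hands out the same addresses on every call of a procedure.

### 2.2 Occupying the Registers

We build *switches* in two versions. An *open* switch passes the taint of the accumulator along, and a *blocked* switch clears it. Suppose that an automaton needs $r$ registers for the names inside a switch to certify that the switch is blocked. We assemble a larger switch from many copies of this one, all using the same names, and we connect the copies with new names.

Now allow only $r$ registers for the old and new names together. Whenever the automaton certifies that a copy is blocked, there is a moment at which it holds no new name. For each copy, the number of configurations possible at that moment is a constant $C$, however many new names we introduce.

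### 2.3 Many Connections Through Few Switches

Connect $n$ sources to a hub and the hub to $n$ targets, with one switch on each link. These $2n$ switches form a *block*. Opening two of them creates any one of $n^2$ connections from a source to a target.

In a long sequence of blocks, the surrounding code decides which connection would cause a leak. The automaton must therefore be able to certify the absence of each of the $n^2$ connections. In any one block, however, all these certificates pass through at most $2nC$ configurations. We show that this is too few when $n>4C$. Certifying the larger switch thus takes $r+1$ registers, and repeating the construction exhausts the registers of any automaton.

## 3 Automata and Traces

### 3.1 Register Automata

Fix a countably infinite set $\mathbb D$ of *names*. A *data word* is a finite string over $\Sigma\times\mathbb D$, where $\Sigma$ is a finite set of labels. An automaton receives it between two endmarkers.

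**Definition 3.1 (Register Automaton).** An automaton with $k$ registers has a finite set $Q$ of states, some of them accepting, and a finite set $K$ of constants disjoint from $\mathbb D$. A *memory* is an element of $Q\times(\mathbb D\cup K)^k$, and the initial memory lies in $Q\times K^k$. A transition $(m,x,m',d)$ allows the automaton, with memory $m$ and with its head on the letter or endmarker $x$, to adopt memory $m'$ and move the head by $d\in\{-1,0,1\}$. We require that:

1. the set of transitions is invariant under every permutation of $\mathbb D$;
2. no transition leaves an accepting state or moves the head beyond an endmarker.

The automaton is *deterministic* if each pair $(m,x)$ has at most one transition, and *one-way* if the head never moves left.

A *configuration* consists of a head position and a memory, and a *run* is a sequence of configurations linked by transitions. A maximal run from the initial memory on the left endmarker has one of three *outcomes*. It halts in an accepting state ($\mathsf{acc}$), halts in another state ($\mathsf{rej}$), or is infinite ($\mathsf{div}$). We write $\mathrm{Out}(w)$ for the set of outcomes on $w$. The automaton *accepts* $w$ if $\mathsf{acc}\in\mathrm{Out}(w)$, and accepts it *universally* if $\mathrm{Out}(w)=\{\mathsf{acc}\}$. Both conditions are special cases of alternation.

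*Remark.* Condition (1) is the usual way to say that names are only compared for equality [Bojańczyk et al. 2014]. It permits *guessing*, that is, loading a name that is neither in a register nor under the head. The classical models forbid guessing, and they read bare names, finitely many of which serve as constants. To pass to that setting, write a letter $(\sigma,a)$ as a constant for $\sigma$ followed by $a$. An automaton of Definition 3.1 simulates a classical automaton on this encoding by recording in its state which half of the letter is being read. Our lower bounds therefore cover the classical models.

### 3.2 Traces

A *trace* is a data word over the labels $\mathsf{ld},\mathsf{add},\mathsf{st},\mathsf{free}$. It acts on a *valuation*, which assigns a taint bit to each name and to the accumulator $\mathit{ac}$:

$$\mathsf{ld}\ a:\ \mathit{ac}:=a\qquad \mathsf{add}\ a:\ \mathit{ac}:=\mathit{ac}\vee a\qquad \mathsf{st}\ a:\ a:=\mathit{ac}\qquad \mathsf{free}\ a:\ a:=0.$$

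**Definition 3.2 (Leaks and Switches).** A trace belongs to $\mathsf{Leak}$ if it ends with $\mathit{ac}=1$ when started with $\mathit{ac}=1$ and all names $0$. The other traces form $\mathsf{Safe}$. A trace is *open* if, from every valuation, it ends with the initial value of $\mathit{ac}$. It is *blocked* if, from every valuation, it ends with $\mathit{ac}=0$.

Open traces leak, and blocked traces are safe. A trace does not change the bit of a name that it does not mention.

**Lemma 3.3.** *A one-way automaton with one register and no guessing recognizes $\mathsf{Leak}$. Another such automaton recognizes $\mathsf{Safe}$ universally.*

*Proof.* The automaton tracks one location, initially the accumulator.

- While tracking the accumulator, it rejects on $\mathsf{ld}\ a$, and on $\mathsf{st}\ a$ it may switch to tracking $a$.
- While tracking a name $b$, it rejects on $\mathsf{st}\ b$ and $\mathsf{free}\ b$. On $\mathsf{ld}\ b$ and $\mathsf{add}\ b$ it may switch to tracking the accumulator.

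Unless it rejects, it may always keep its current location. At the right endmarker it accepts if it is tracking the accumulator and rejects otherwise. By induction on prefixes, the locations it can be tracking are exactly the tainted ones. All its runs are finite, so exchanging acceptance and rejection gives the second automaton. ∎

In the classical models, the same automaton needs a few additional registers for the constants and the symbol being read.

## 4 Two-Way Tiles

This section concerns finite relations and does not mention names. It shows that a two-way device cannot certify the absence of many different letters through few bottlenecks.

### 4.1 Tiles and Lanes

**Definition 4.1 (Tiles).** Let $\Gamma$ be a finite set of *crossings*, each either *rightward* or *leftward*. A *tile* is a relation on $\Gamma$. A nonempty string of tiles $w=S_1\cdots S_\ell$ has boundaries $0,\dots,\ell$ and determines a directed graph $G(w)$ on $\{0,\dots,\ell\}\times\Gamma$. Each pair $(s,t)\in S_i$ contributes one edge:

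- it starts at $(i-1,s)$ if $s$ is rightward, and at $(i,s)$ otherwise;
- it ends at $(i,t)$ if $t$ is rightward, and at $(i-1,t)$ otherwise.

A rightward crossing *enters* $w$ at boundary $0$ and *leaves* at boundary $\ell$. A leftward crossing does the opposite. The *behavior* $[w]$ is the set of pairs $(s,t)$ such that some path enters $w$ with $s$ and leaves with $t$.

A path can be cut at the ends of any factor. This gives the **substitution principle**: replacing a factor by one with the same behavior preserves reachability between vertices that are not strictly inside it. In particular, behaviors form a finite semigroup. Call $u$ *idempotent* if $[uu]=[u]$, and fix $M\ge1$ such that $w^M$ is idempotent for every $w$.

For rightward $s$ and $t$, write $s\,\langle x\mid y\mid z\rangle\,t$ if $G(xyz)$ has a path from $s$ at the first bar to $t$ at the second.

**Definition 4.2 (Lanes).** For idempotent $u$, let $s\rightsquigarrow_u t$ mean $s\,\langle u\mid u\mid u\rangle\,t$. By substitution, this is equivalent to $s\,\langle u^a\mid u^b\mid u^c\rangle\,t$ for any $a,b,c\geq1$, so the relation is transitive. A *lane* of $u$ is an equivalence class of $\{s: s\rightsquigarrow_u s\}$ under mutual $\rightsquigarrow_u$.

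Every traversal of an idempotent string can be routed through a lane.

**Lemma 4.3 (Rerouting).** *Let $u$ be idempotent, and let $(s_1,s_2)\in[u]$ be a pair of rightward crossings. There is a lane $\lambda$ of $u$ such that, for every $t\in\lambda$, some path enters $uu$ with $s_1$, visits $t$ at the middle boundary, and leaves with $s_2$.*

### 4.2 Inserting a Tile

Let $u$ and $v=uyu$ be idempotent, with $y$ nonempty. A lane of $u$ *survives* in $v$ if it contains a crossing $t$ with $t\,\langle u\mid v\mid u\rangle\,t$.

**Lemma 4.4 (Survival).** *For such $u$ and $v$:*

1. *If every lane of $u$ survives in $v$, then every pair of rightward crossings in $[u]$ belongs to $[v]$.*
2. *Every lane of $v$ contains a surviving lane of $u$, or contains two distinct lanes of $u$.*

A *rectangle* is a relation of the form $X\times Y$ with $X,Y\subseteq\Gamma$.

**Theorem 4.5 (Insertion).** *Let $T_0,\dots,T_m$ be tiles, regarded as distinct letters. Suppose that $T_0\setminus(T_1\cap\dots\cap T_m)$ is covered by $c$ rectangles contained in $T_0$, and that $m>2c$. Then there are $p\ge1$ and nonempty strings $u,v$ over these letters such that:*

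- *$T_p$ occurs in $v$ but not in $u$;*
- *$u$ is both a prefix and a suffix of $v$;*
- *$[u]\subseteq[v]$.*

The proof starts from a power of $T_0$ and inserts $T_1,\dots,T_m$ in turn. At most $c$ lanes in each direction depend on the rectangles, and an insertion that loses any behavior reduces their number. Appendix A gives the details. What matters below is that the bound does not depend on $|\Gamma|$.

## 5 The Lower Bound

Fix an automaton with $k$ registers, states $Q$ and constants $K$.

### 5.1 The Frame Property

From now on, a crossing is a memory together with a direction. It describes the head moving over a boundary between two letters.

**Definition 5.1 (Passages and Load).** A *passage* through a nonempty trace $w$, from crossing $s$ to crossing $t$, is a finite run of the following kind. It starts with the memory of $s$, on the first letter of $w$ if $s$ is rightward and on the last letter otherwise. It stays in $w$ until its final step, which leaves $w$ in the direction and with the memory of $t$. We write $[\![w]\!]$ for the set of these pairs $(s,t)$.

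For $A\subseteq\mathbb D$, the *$A$-load* of a run is the largest number of registers holding names from $A$ in any of its configurations, including the last. We write $w\preceq_{A,r}w'$ if the endpoints of every passage through $w$ of $A$-load less than $r$ belong to $[\![w']\!]$.

A run may carry names that do not occur in the trace it is reading. These names form a frame: they occupy registers, but their identities do not matter.

**Lemma 5.2 (Frame Property).** *Let the finite set $A$ contain the names of $w$, and let $E$ be a set of $4k$ names disjoint from $A$. For every finite run on $w$ there are a permutation $\pi$ fixing $A$ pointwise and a second run on $w$ such that:*

1. *the two runs have the same head movements and the same $A$-load;*
2. *the first and last configurations of the second run are the $\pi$-images of those of the first;*
3. *the second run stores only values from $A\cup E\cup K$.*

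### 5.2 One More Register

**Lemma 5.3 (Inductive Step).** *Let $B$ be a nonempty blocked trace and $O$ a nonempty open trace, both over a finite set $A$ of names, with $B\preceq_{A,r}O$. Then there are nonempty traces $\alpha,U,V,\beta$ over a finite set $A'\supseteq A$ such that:*

1. *$\alpha U\beta$ is blocked and $\alpha V\beta$ is open;*
2. *$U$ is both a prefix and a suffix of $V$;*
3. *$U\preceq_{A',r+1}V$, and hence $\alpha U\beta\preceq_{A',r+1}\alpha V\beta$.*

The construction uses new names $h,a_1,\dots,a_n,b_1,\dots,b_n$ and blocks of the following form, where $\prod$ denotes concatenation and each *socket* $\square$ is filled with $B$ or $O$:

$$\mathsf{free}\ h;\quad \prod_{i=1}^{n}\big(\mathsf{ld}\ a_i;\ \square_i;\ \mathsf{add}\ h;\ \mathsf{st}\ h\big);\quad \prod_{j=1}^{n}\big(\mathsf{ld}\ h;\ \square'_j;\ \mathsf{add}\ b_j;\ \mathsf{st}\ b_j\big).\tag{$*$}$$

The block with $B$ in every socket supplies the tile $T_0$ of Theorem 4.5. The $n^2$ blocks with $O$ in exactly $\square_i$ and $\square'_j$ supply the other tiles. Each configuration that lies at a socket and holds no new name supplies a rectangle. The full proof is in Appendix B.

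### 5.3 Transferring Outcomes

**Theorem 5.4 (Main Theorem).** *For every register automaton there are a blocked trace $w$ and an open trace $w'$ such that $\mathrm{Out}(w\delta)\subseteq\mathrm{Out}(w'\delta)$ for every trace $\delta$.*

*Proof.* Start with $B=(\mathsf{free}\ a;\mathsf{ld}\ a)$ and $O=(\mathsf{st}\ a;\mathsf{ld}\ a)$. No run has negative load, so $B\preceq_{\{a\},0}O$. Apply Lemma 5.3 for $r=0,\dots,k$, each time taking $\alpha U\beta$ and $\alpha V\beta$ as the next pair. No load exceeds $k$, so the last application gives $[\![U]\!]\subseteq[\![V]\!]$. Put $w=\alpha U\beta$ and $w'=\alpha V\beta$.

Cut a maximal run on $w\delta$ at the two ends of $U$. Keep the pieces outside $U$, and replace each passage through $U$ by a passage through $V$ with the same endpoints. There may be a last piece that enters $U$ and never leaves. Replay it in the copy of $U$ at the same end of $V$.

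The result is a maximal run on $w'\delta$. It is infinite if the original run is, and otherwise it halts in the same state. ∎

## 6 Consequences

### 6.1 Separating the Models

Write $\mathsf{1N}$ for the languages of one-way nondeterministic register automata. Write $\mathsf{2D}$, $\mathsf{2N}$ and $\mathsf{2A}$ for those of two-way deterministic, nondeterministic and alternating ones. The following holds whether or not guessing is allowed.

**Corollary 6.1 (Separations).**

1. *$\mathsf{Leak}\in\mathsf{1N}\setminus\mathsf{2D}$.*
2. *$\mathsf{Safe}\notin\mathsf{2N}$, so $\mathsf{2N}$ is not closed under complement.*
3. *$\mathsf{2D}\subsetneq\mathsf{2N}\subsetneq\mathsf{2A}$.*

*Proof.* Apply Theorem 5.4 with $\delta$ empty. An automaton that accepts the safe trace $w$ also accepts the leaking trace $w'$. A deterministic automaton has exactly one outcome on each input, so it accepts both traces or neither. Lemma 3.3 gives $\mathsf{Leak}\in\mathsf{1N}$ and $\mathsf{Safe}\in\mathsf{2A}$. ∎

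### 6.2 How Much Reuse Is Needed

For a nondecreasing function $f:\mathbb N\to\mathbb N_{>0}$, let $W_f$ be the set of data words $w$ in which no name occurs more than $f(|w|)$ times. Say that *complementation is possible on $W_f$* if, for every automaton, there is another that accepts a word of $W_f$ exactly when the first does not.

**Theorem 6.2 (Threshold).** *Complementation is possible on $W_f$ if and only if $f$ is bounded. If $f$ is unbounded, then no automaton agrees with $\mathsf{Safe}$ on the traces in $W_f$, and no deterministic automaton agrees with $\mathsf{Leak}$ on them.*

*Proof.* The bounded case is the familiar simulation of logarithmic space, given in Appendix C.

Suppose $f$ is unbounded. Given an automaton, take $w$ and $w'$ from Theorem 5.4, and choose $N$ with $f(N)\ge\max(|w|,|w'|)$. Let $\delta$ apply $\mathsf{free}$ to $N$ distinct names that occur in neither trace. Then $w\delta$ is safe, $w'\delta$ leaks, and both belong to $W_f$. Since $\mathrm{Out}(w\delta)\subseteq\mathrm{Out}(w'\delta)$, the argument of Corollary 6.1 applies. ∎

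We may take $N$ as large as we like. The lower bounds therefore hold even when all but an arbitrarily small fraction of the positions carry a name that occurs nowhere else.

## 7 Related Work

**Automata over infinite alphabets.** Neven et al. [2004] obtained their conditional separations by simulating multihead automata on words with distinct names. Appendix C uses the same idea. Unconditional separations between determinism and nondeterminism are known for data walking automata [Manuel et al. 2016]. Those automata move between neighboring occurrences of a name, but they cannot carry names in registers.

**Two-way finite automata.** The analogous questions over finite alphabets concern numbers of states, and go back to Sakoda and Sipser [1978]. Geffert [2012] separated the higher levels of alternation in that setting. OpenAI [2026] constructs, for each $n\ge4$, an $n$-state two-way nondeterministic automaton whose complement requires at least $\frac12\,2^{\lfloor(n-4)/127\rfloor}-1$ states.

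Writing states as names turns that theorem into another proof that $\mathsf{2N}$ is not closed under complement, because $k$ registers over $n$ names amount to polynomially many states. Applied as stated, it yields a two-way witness, whereas ours is one-way with one register. This reduction also cannot prove Theorem 6.2. Our padded words have length linear in the number of names, and on words of polynomial length, inductive counting complements a two-way finite automaton with polynomially many states.

**Sources of the techniques.** The semigroup of two-way behaviors is classical [Shepherdson 1959; Birget 1989]. Extending a string until no further traversal can be destroyed is the method of generic strings [Sipser 1980; Kapoutsis 2007]. We also claim no priority for counting the recurrent classes lost along nested idempotents, or for setting quadratically many connections against linearly many generators. We associate these ideas with the work on finite automata above, including [OpenAI 2026], and we prove from scratch the form that we need.

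Nesting a gadget so that each level occupies one more pebble comes from lower bounds for jumping automata [Cook and Rackoff 1980; Edmonds et al. 1999]. The term *frame property* is borrowed from Yang and O'Hearn [2002]. Our addition is the link between the two lines of argument: when nested gadgets reuse their names, occupied registers create the bottlenecks to which a count of lanes applies.

## 8 Conclusion

Two-way movement does not replace nondeterminism in register automata, and nondeterminism does not replace universal choice. Both facts hold unconditionally, and both are witnessed by a one-way automaton with one register. Complementation fails as soon as names may be reused an unbounded number of times.

Our traces are very long, since each application of Lemma 5.3 increases their length at least exponentially. We do not know whether much shorter traces suffice. The argument also leaves open whether a language must lie in $\mathsf{2D}$ when both it and its complement lie in $\mathsf{2N}$.

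# Appendix

## A Two-Way Tiles

In a power $u^N$, *junction* $i$ is the boundary after the $i$-th copy of $u$.

### A.1 Proof of Lemma 4.3

Let $N=|\Gamma|+2$. Since $[u^N]=[u]$, some path enters $u^N$ with $s_1$ and leaves with $s_2$. Its first visit to each of the junctions $1,\dots,N-1$ is a rightward crossing. Two of these crossings coincide, say $s$ at junctions $a<b$. Thus $s\,\langle u^a\mid u^{b-a}\mid u^{N-b}\rangle\,s$, so $s$ belongs to a lane $\lambda$.

Let $t\in\lambda$. We build a path in $G(u^{N+2})$ in three stages.

1. Follow the original path to its first visit to junction $a$.
2. Use $s\rightsquigarrow_u t$ to reach $t$ at junction $a+1$, and $t\rightsquigarrow_u s$ to reach $s$ at junction $a+2$.
3. Follow the rest of the original path, shifted right by two copies of $u$. It leaves with $s_2$.

Substituting $u$ for the factor on each side of junction $a+1$ gives the required path in $G(uu)$. ∎

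### A.2 Proof of Lemma 4.4

(1) Let $(s_1,s_2)\in[u]$ be a pair of rightward crossings. Take the lane given by Lemma 4.3, and a crossing $t$ in it with $t\,\langle u\mid v\mid u\rangle\,t$. The string $uvu$ begins and ends with $uu$.

Within the initial $uu$, Lemma 4.3 leads from $s_1$ to $t$ at the left end of $v$. Survival then leads to $t$ at the right end of $v$. Within the final $uu$, Lemma 4.3 leads on to $s_2$. Hence

$$(s_1,s_2)\in[uvu]=[uu\,y\,uu]=[uyu]=[v].$$

(2) Let $\Lambda$ be a lane of $v$ and let $s\in\Lambda$. Choose a path in $G(v^5)$ from $s$ at junction $1$ to $s$ at junction $4$. Let $X$ and $Y$ be the factors $uu$ centered at junctions $2$ and $3$. They are disjoint, and they lie strictly between junctions $1$ and $4$.

A *traversal* of $X$ or $Y$ is a subpath within that factor that enters on the left and leaves on the right. Consider the first traversal of $Y$ and the last traversal of $X$ before it. From the start of the traversal of $X$ to the end of the traversal of $Y$, the path stays within the factor $uvu$ that extends from $X$ to $Y$. Indeed, leaving this factor on the left would force a later traversal of $X$, and leaving it on the right would require an earlier traversal of $Y$.

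Since $[uu]=[u]$, Lemma 4.3 assigns lanes $\lambda$ and $\mu$ of $u$ to these two traversals. For any $t\in\lambda$, reroute the traversal of $X$ through $t$ at junction $2$. This gives

$$s\,\langle v\mid v\mid v^3\rangle\,t\qquad\text{and}\qquad t\,\langle v^2\mid v^2\mid v\rangle\,s,$$

so $t\in\Lambda$. Thus $\lambda\subseteq\Lambda$, and likewise $\mu\subseteq\Lambda$.

If $\lambda\ne\mu$, we are done. Otherwise, reroute both traversals through the same $t\in\lambda$. The resulting subpath from $t$ at junction $2$ to $t$ at junction $3$ lies within $uvu$, so $\lambda$ survives. ∎

### A.3 Proof of Theorem 4.5

Put $g=T_0^M$, and for $0\le p\le m$ put

$$y_p=g\;T_p\;T_0^{M-1}\;g.$$

These strings begin and end with $g$, and they differ only at one *distinguished* position. Also $[y_0]=[g]$. Define

$$u_0=y_0,\qquad u_p=(u_{p-1}\,y_p\,u_{p-1})^M\quad(1\le p\le m).$$

Each $u_p$ is idempotent and is a concatenation of strings among $y_0,\dots,y_p$. For $p\ge1$ it has the form $u_{p-1}\,y\,u_{p-1}$ with $y$ nonempty, so Lemma 4.4 applies to $u_{p-1}$ and $u_p$.

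**Robust crossings.** Call a rightward crossing $s$ *robust* if $s\,\langle g\mid y_p\mid g\rangle\,s$ for all $0\le p\le m$. Call a lane *fragile* if it contains no robust crossing.

Let $s$ be robust. In $u_{p-1}u_pu_{p-1}$, every factor $y_q$ in the decomposition of the middle $u_p$ has a copy of $g$ on each side. We can therefore concatenate the paths for these factors and obtain $s\,\langle u_{p-1}\mid u_p\mid u_{p-1}\rangle\,s$. So every lane of $u_{p-1}$ that fails to survive in $u_p$ is fragile.

**Initially there are at most $c$ fragile lanes.** For each fragile lane of $u_0$, choose a member $s$ and a path witnessing $s\,\langle g\mid y_0\mid g\rangle\,s$. Such a path exists by substitution. At the distinguished position, the path must use a pair outside $T_1\cap\dots\cap T_m$, since otherwise $s$ would be robust. Assign to the lane one of the $c$ rectangles that contains this pair.

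Suppose that two lanes, with chosen members $s$ and $s'$, receive the same rectangle through pairs $(e_1,e_2)$ and $(e_1',e_2')$. Then $(e_1,e_2')$ and $(e_1',e_2)$ also belong to $T_0$. Exchanging the continuations of the two paths gives $s\rightsquigarrow_{u_0}s'$ and $s'\rightsquigarrow_{u_0}s$, so the lanes are equal. The assignment is therefore injective.

**Every failure reduces their number.** Suppose that $u_{p-1}$ has $\nu$ fragile lanes, of which $d$ fail to survive in $u_p$. Any lane of $u_{p-1}$ contained in a fragile lane of $u_p$ is itself fragile. By Lemma 4.4(2), each fragile lane of $u_p$ thus contains one of the $\nu-d$ fragile survivors, or two of the $d$ failures. Distinct lanes of $u_p$ are disjoint, so $u_p$ has at most

$$(\nu-d)+d/2=\nu-d/2$$

fragile lanes. Their number never increases, and it decreases whenever $d>0$. Hence some lane fails to survive for at most $c$ indices $p$.

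**Choosing the index.** By Lemma 4.4(1), for all but at most $c$ indices $p$, every pair of rightward crossings in $[u_{p-1}]$ belongs to $[u_p]$. The argument is unchanged when left and right are exchanged, so the same holds for pairs of leftward crossings. Since $m>2c$, some $p$ satisfies both conclusions.

Take $u=u_{p-1}$ and $v=u_p$. The remaining pairs of $[u]$ describe paths that enter and leave at the same end. They belong to $[v]$ because $u$ is a prefix and a suffix of $v$. Finally, $T_p$ occurs in $v$ and not in $u$. ∎

## B The Lower Bound

### B.1 Proof of Lemma 5.2

Split $E$ into sets $E_0$ and $E_1$ of size $2k$. The first and last configurations together contain at most $2k$ names outside $A$. Choose a permutation $\pi$ that fixes $A$ pointwise and sends these names into $E_0$, and apply it to the whole run.

In the resulting run, call a name *transient* if it lies outside $A\cup E_0$. Let $D_j$ be the set of transient names in the $j$-th configuration, so that $|D_j|\le k$. The first and last of these sets are empty.

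Choose injections $\theta_j:D_j\to E_1$ in order. Let $\theta_{j+1}$ agree with $\theta_j$ on $D_j\cap D_{j+1}$, and let it send the other names of $D_{j+1}$ outside the image of $\theta_j$. This is possible because $|E_1|=2k$. Then $\theta_j\cup\theta_{j+1}$ is injective, and it extends to a permutation of $\mathbb D$ fixing $A\cup E_0$ pointwise.

Apply $\theta_j$ to the transient names of the $j$-th configuration. Each new step is the image of the old step under a permutation that fixes the letter being read, so it is a transition. The new sequence is therefore a run, and it has the three stated properties. ∎

### B.2 Proof of Lemma 5.3

Fix a set $E$ of $4k$ names disjoint from $A$, and put

$$C=(|B|+2)\cdot|Q|\cdot\big(|A|+4k+|K|\big)^k,\qquad n=4C+1.$$

Choose distinct *new* names $h,a_1,\dots,a_n,b_1,\dots,b_n$ outside $A\cup E$. Let $A'$ consist of these names and those of $A$.

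**Blocks.** Let $Z_0$ be the block $(*)$ with $B$ in every socket. Let $Z_{ij}$ have $O$ in $\square_i$ and $\square'_j$, and $B$ elsewhere.

The sockets mention no new name. A group $(\mathsf{ld}\ x;\square;\mathsf{add}\ y;\mathsf{st}\ y)$ therefore performs $y:=y\vee x$ if its socket is open, and leaves $y$ unchanged if its socket is blocked. It follows that $Z_0$ changes none of $a_1,\dots,a_n,b_1,\dots,b_n$. The only effect of $Z_{ij}$ on these names is $b_j:=b_j\vee a_i$.

**Tiles.** Let $\Gamma$ be the finite set of crossings whose registers hold values in $A'\cup E\cup K$. Call a run *small* if it stores only such values and its $A'$-load is at most $r$. Define

$$T_0=\{(s,t):\text{some small passage through }Z_0\text{ leads from }s\text{ to }t\},\qquad T_{ij}=[\![Z_{ij}]\!]\cap(\Gamma\times\Gamma).$$

Each tile contains the endpoints of all small passages through its block. Conversely, each pair in a tile is realized by some passage through its block.

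**Rectangles.** A *bottleneck* is a configuration on $Z_0$ whose head is inside or adjacent to a socket, and whose registers hold only values from $A\cup E\cup K$. There are at most $2nC$ bottlenecks.

For a bottleneck $\kappa$, let $R_\kappa\subseteq T_0$ be the set of endpoint pairs of the small passages that visit $\kappa$. Two such passages can exchange their continuations at $\kappa$, and the results are again small passages visiting $\kappa$. Hence $R_\kappa$ is a rectangle.

Now take a small passage through $Z_0$ that visits no bottleneck, and consider any passage through a socket within it. Every configuration of this inner passage, including the last, holds a new name. Since the $A'$-load is at most $r$, the $A$-load of the inner passage is less than $r$. By $B\preceq_{A,r}O$, it can be replaced by a passage through $O$ with the same endpoints. The endpoints of the whole passage therefore belong to every $T_{ij}$.

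This shows that the rectangles $R_\kappa$ cover $T_0\setminus\bigcap_{i,j}T_{ij}$.

**Insertion.** We have $n^2>2\cdot2nC$, so Theorem 4.5 applies. It gives a pair $(i,j)$ and strings of tiles $u,v$ with $[u]\subseteq[v]$, where $T_{ij}$ occurs in $v$ but not in $u$. Let $U$ and $V$ be the corresponding concatenations of blocks. Since $u$ is a prefix and a suffix of $v$, claim (2) holds.

Define

$$\alpha=\mathsf{free}\ a_1;\dots;\mathsf{free}\ a_n;\ \mathsf{free}\ b_1;\dots;\mathsf{free}\ b_n;\ \mathsf{st}\ a_i,\qquad\beta=\mathsf{ld}\ b_j.$$

After $\alpha$, the name $a_i$ holds the initial bit of the accumulator, and all other names among $a_1,\dots,a_n,b_1,\dots,b_n$ hold $0$. A sequence of blocks passes this bit to $b_j$ if it contains $Z_{ij}$, and otherwise leaves $b_j=0$. So $\alpha U\beta$ is blocked and $\alpha V\beta$ is open, which is claim (1).

**Passages.** Take a passage through $U$ from $s$ to $t$ whose $A'$-load is at most $r$. Lemma 5.2, applied to $A'$ and $E$, gives a permutation $\pi$ fixing $A'$ pointwise and a small passage from $\pi s$ to $\pi t$. Cutting this passage at the block boundaries shows that

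$$(\pi s,\pi t)\in[u]\subseteq[v].$$

Every edge of $G(v)$ is realized by a passage through the corresponding block, so $(\pi s,\pi t)\in[\![V]\!]$. The permutation $\pi^{-1}$ fixes $V$, and hence $(s,t)\in[\![V]\!]$. This proves $U\preceq_{A',r+1}V$.

Finally, cut a passage through $\alpha U\beta$ of $A'$-load at most $r$ at the ends of $U$. Each of its passages through $U$ has $A'$-load at most $r$, and so can be replaced by a passage through $V$. This completes claim (3). ∎

## C Bounded Reuse

We prove the bounded case of Theorem 6.2. Suppose that no name occurs more than $c$ times, and encode a data word by replacing each name with the position of its first occurrence.

By Lemma 5.2, an accepting run of a given automaton needs only the constants, the names of the input and $4k$ further names. Acceptance is therefore in $\mathsf{NL}$ on this encoding. Since $\mathsf{NL}$ is closed under complement [Immerman 1988; Szelepcsényi 1988], so is non-acceptance.

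By the standard simulation of logarithmic space with several heads [Hartmanis 1972], non-acceptance is then recognized by a nondeterministic finite control with finitely many position variables. The control can increment, decrement and compare positions, read their labels, and test whether two positions carry the same name. The last operation lets it compute the encoding.

A register automaton represents a position by keeping its name in a register and the number of earlier occurrences of that name in its state. This number is less than $c$, and endmarkers are recorded in the state alone. To visit a stored position, the automaton scans from the left endmarker and counts occurrences of the name. To store its current position, it loads the current name and counts occurrences while scanning left. These two operations implement all the operations on position variables. The resulting automaton accepts a word of $W_f$ exactly when the given automaton does not. ∎
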